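\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ucal}{\mathcal{U}}

\title{The largest Kravitz sets modulo a large prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $A\subseteq\Z_p$ is a Kravitz set if some residue is not of the form $a+b-2c$ with $a,b,c\in A$. Lev, Matolcsi, Pach and Varga conjectured that the largest such set has exactly $\lfloor(p+1)/4\rfloor$ elements. We prove this for all sufficiently large primes and determine the extremal sets. Previously, the maximum was known only up to an error of $o(p)$.

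The result follows from an inequality of Cauchy--Davenport type: for large $p$, every nonempty $A\subseteq\Z_p$ satisfies $|A+A-2\cdot A|\ge\min\{p,4|A|-3\}$. We prove the corresponding sharp inequality, together with an inverse theorem, for an infinite family of sums of dilates.
\end{abstract}

\maketitle

\section{Introduction}

We consider how large a subset of $\Z_p=\Z/p\Z$ must be for a prescribed sum of its dilates to cover the group. Throughout, $p$ is an odd prime, and $\lambda\cdot A=\{\lambda a:a\in A\}$.

Our first result concerns a question asked by Kravitz in 2024. Call $A\subseteq\Z_p$ a \emph{Kravitz set} if $A+A-2\cdot A\ne\Z_p$, and let $M(p)$ be the largest size of a Kravitz set. An interval shows that $M(p)\ge\lfloor(p+1)/4\rfloor$. Lev, Matolcsi, Pach and Varga~\cite{LMPV} conjectured that equality always holds, and checked this by computer for $p\le149$. We prove their conjecture for all but finitely many primes.

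\begin{theorem}\label{thm:kravitz}
For every sufficiently large prime $p$,
\[
M(p)=\left\lfloor\frac{p+1}{4}\right\rfloor .
\]
Up to invertible affine maps of $\Z_p$, the Kravitz sets of size $k=M(p)$ are $\{0,1,\dots,k-1\}$ and, when $p\equiv1\pmod4$, also $\{0,2,3,\dots,k\}$.
\end{theorem}

The Cauchy--Davenport theorem gives $M(p)\le(p+1)/3$. The bound $M(p)\le2p/7$ for $p>3$ was obtained in~\cite{LMPV}, using the linear programming method of~\cite{ACMVZ}. Very recently, Ju~\cite{Ju} proved that $M(p)=(1/4+o(1))p$. That argument discards $o(p)$ elements and does not describe the sets of nearly maximal size, so it leaves the exact value undetermined.

Our second result applies to sets of every size. Fix $r\ge3$ and coefficients
\begin{equation}\label{eq:coefficients}
\lambda_1,\lambda_2\in\{-1,1\},\qquad \lambda_3,\dots,\lambda_r\in\{-2,2\}.
\end{equation}
For a subset $A$ of an abelian group, write
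\[
S(A)=\lambda_1\cdot A+\dots+\lambda_r\cdot A,
\qquad
\Lambda=\sum_{i=1}^r|\lambda_i|=2r-2.
\]

\begin{theorem}\label{thm:dilates}
There are $c>0$ and $p_0$, depending only on the coefficients, such that the following hold for every prime $p\ge p_0$ and every nonempty $A\subseteq\Z_p$.
\begin{enumerate}
\item[(a)] We have $|S(A)|\ge\min\{p,\ \Lambda(|A|-1)+1\}$.
\item[(b)] If $S(A)\ne\Z_p$ and $|S(A)|=\Lambda(|A|-1)+1+m$ with $m\le c|A|$, then $A$ is contained in an arithmetic progression with at most $|A|+m/(\Lambda-2)$ terms.
\end{enumerate}
\end{theorem}

Intervals give equality in~(a). By the Cauchy--Davenport theorem, (a) remains true if further coefficients $\pm1$ are appended and counted in $\Lambda$.

For finite sets of integers and arbitrary coprime coefficients, Bukh~\cite{Bukh} proved that a sum of dilates has at least $(\sum|\lambda_i|)|A|-o(|A|)$ elements. Fiz Pontiveros~\cite{Fiz} obtained the analogous estimate for subsets of $\Z_p$ of sufficiently small density. He also showed that it can fail for dense sets: there are sets of density arbitrarily close to $1/2$ with $A+2\cdot A\ne\Z_p$. Thus the assumption of two coefficients $\pm1$ cannot be omitted from Theorem~\ref{thm:dilates}.

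We use two ideas from~\cite{Ju}: a folding operation on the circle, and a passage from $\Z_p$ to the circle through the arithmetic removal lemma. The main new step is a stability theorem on the circle, Proposition~\ref{prop:circle}. Our proof does not give a numerical value of $p_0$, and the conjecture remains open for the finitely many primes between $149$ and our threshold.

Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:folding} and~\ref{sec:circle} treat the circle, and Section~\ref{sec:transfer} carries the conclusion over to $\Z_p$. Theorems~\ref{thm:dilates} and~\ref{thm:kravitz} are proved in Sections~\ref{sec:dilates} and~\ref{sec:kravitz}.

\section{The folding method: an informal overview}\label{sec:overview}

Take the coefficients $(1,1,-2)$. Let $K$ be a subset of the circle of measure $\alpha$, and suppose that $S(K)$ misses a point and has measure at most about $4\alpha$. We want to show that $K$ is close to the preimage of an arc under a map $x\mapsto qx$.

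As in~\cite{ACMVZ,LMPV}, we examine $K$ through a randomly placed finite configuration. Ours is a regular $2^n$-gon. Comparing opposite vertices and then doubling all angles, $n$ times in succession, sorts the vertices that fall in $K$. This replaces $K$ by a family of sets $K_u$, indexed by the words $u\in\{0,1\}^n$, whose average measure is $\alpha$. Ju follows a single pair of complementary words through this process. We use the whole family, and the following inequality: if every position carries a $1$ in at least one of $u,v,w$, then the measures of $K_u$, $K_v$ and $K_{0w}$, when positive, add up to at most the measure of $S(K)$.

For a suitable $n$, this inequality and the inverse theorem for Kneser's inequality force almost every $K_u$ to have measure close to $0$, $\alpha$ or $2\alpha$. If the last value occurred with positive frequency, the corresponding words would almost fill a proper subcube. Because of the extra letter in $K_{0w}$, the same family would also be almost invariant under shifting the letters. These two properties are incompatible. Hence almost all the sets $K_u$ have measure close to $\alpha$, and a correlation inequality shows that they nearly coincide.

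It follows that a dense counterexample to Theorem~\ref{thm:dilates} differs from an arithmetic progression in $o(p)$ elements. An element far from the progression would create too many sums. Once such elements are excluded, the exact bound comes from counting the missing elements near the two ends.

\section{Folding on the circle}\label{sec:folding}

Let $\T=\R/\Z$, let $\mu$ be its Haar probability measure, and put $D(x)=2x$. For a positive integer $q$ and $Y\subseteq\T$, write $q^{-1}Y=\{x:qx\in Y\}$. Taking this preimage preserves measure. A set is \emph{elementary} if it is a finite, possibly empty, union of closed arcs and points.

\begin{definition}
For an elementary set $X$, let
\[
X_0=DX,\qquad X_1=D\bigl(X\cap(X+\tfrac12)\bigr).
\]
For a word $u=u_1\dots u_n\in\{0,1\}^n$, let $X_u=(\cdots(X_{u_1})_{u_2}\cdots)_{u_n}$. For the empty word, let $X_u=X$.
\end{definition}

Thus $y\in X_0$ if at least one of its two preimages under $D$ lies in $X$, and $y\in X_1$ if both do. These two operations are taken from~\cite[Lemma~2.1]{Ju}. All the sets $X_u$ are elementary, and $(-X)_u=-X_u$.

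We order words of equal length coordinatewise, and write $\bar u$ for the word obtained from $u$ by exchanging $0$ and $1$. Words of equal length form a \emph{cover} if, in each position, at least one of them has a $1$. Probabilities and expectations over words refer to the uniform distribution.

\begin{lemma}\label{lem:folding}
Let $X,X^1,\dots,X^r$ be elementary, and consider words of length $n$.
\begin{enumerate}
\item[(a)] If $u\ge v$, then $X_u\subseteq X_v$.
\item[(b)] For every Borel set $Y\subseteq\T$, we have $\E_u\,\mu(X_u\cap Y)=\mu(X\cap D^{-n}Y)$.
\item[(c)] If $u^1,\dots,u^r$ form a cover, then
\[
D^{-n}\bigl(X^1_{u^1}+\dots+X^r_{u^r}\bigr)\subseteq X^1+\dots+X^r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds because both operations preserve inclusions and $X_1\subseteq X_0$. For~(b), iterate the identity $1_{X_0}(y)+1_{X_1}(y)=\sum_{Dx=y}1_X(x)$ to obtain
\[
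\sum_u1_{X_u}(y)=\sum_{D^nx=y}1_X(x),
\]
and integrate over $y\in Y$.

By induction, it suffices to prove~(c) for $n=1$. Suppose that $2x=y_1+\dots+y_r$ with $y_i\in X^i_{u^i}$, and that $u^j=1$. For $i\ne j$, choose $x_i\in X^i$ with $2x_i=y_i$. Then $x-\sum_{i\ne j}x_i$ is a preimage of $y_j$, and therefore lies in $X^j$.
\end{proof}

Kneser's inequality~\cite{Kneser} states that
\[
\mu(X+Y)\ge\min\{1,\mu(X)+\mu(Y)\}
\]
for nonempty compact sets $X,Y\subseteq\T$.

\begin{lemma}\label{lem:cover}
Let $K$ be elementary with $S(K)\ne\T$, and write $a(u)=\mu(K_u)$. Suppose that $u,v,w\in\{0,1\}^n$ form a cover and that $a(u),a(v),a(0w)>0$. Then
\begin{align*}
a(u)+a(v)+a(0w)
&\le a(v)+\mu\bigl(\lambda_1\cdot K_u+(\lambda_3/2)\cdot K_{0w}\bigr)\\
&\le\mu(S(K))-(r-3)\,a(0^{n+1}).
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:folding}(c) to the sets $\lambda_i\cdot K$ and the words $u,v,w,0^n,\dots,0^n$. Since $2\cdot K=K_0$, the sum of the $r$ nonempty sets
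\[
\pm K_u,\quad\pm K_v,\quad\pm K_{0w},\quad\pm K_{0^{n+1}},\quad\dots,\quad\pm K_{0^{n+1}},
\]
taken with the signs of the $\lambda_i$, has measure at most $\mu(S(K))$. This is less than $1$, because $S(K)$ is a proper closed subset of $\T$. Both assertions now follow from Kneser's inequality.
\end{proof}

\section{Near-extremal sets on the circle}\label{sec:circle}

We need the following case of Tao's inverse theorem for Kneser's inequality.

\begin{theorem}[Tao~\cite{Tao}]\label{thm:tao}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $X,Y\subseteq\T$ be compact, let $\mu(X)$, $\mu(Y)$ and $1-\mu(X)-\mu(Y)$ all be at least $\varepsilon$, and suppose that $\mu(X+Y)\le\mu(X)+\mu(Y)+\delta$. Then there are an integer $q\ge1$ and arcs $I,J$ such that
\[
\mu(X\triangle q^{-1}I)\le\varepsilon,\qquad\mu(Y\triangle q^{-1}J)\le\varepsilon.
\]
\end{theorem}

We also use the Harris--Kleitman inequality~\cite{Kleitman}: downward closed families $\Ucal_1,\Ucal_2\subseteq\{0,1\}^n$ satisfy $\Pr(\Ucal_1\cap\Ucal_2)\ge\Pr(\Ucal_1)\Pr(\Ucal_2)$.

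From now on we work with sequences of sets and suppress the index. All $o(1)$ terms refer to the sequence and are uniform in the words involved.

\begin{proposition}\label{prop:circle}
Consider a sequence of elementary sets $K$ whose measures $\alpha=\mu(K)$ converge to a limit in $(0,1/4]$. Suppose that
\[
S(K)\ne\T,\qquad\mu(S(K))\le\Lambda\alpha+o(1).
\]
Then, along a subsequence, there are integers $q\ge1$ and arcs $I$ such that $\mu(K\triangle q^{-1}I)=o(1)$.
\end{proposition}

\begin{proof}
Write $a(u)=\mu(K_u)$. Since $K$ contains an arc of positive length, $D^jK=\T$ for large $j$. Let $n\ge0$ be the least integer with $a(0^{n+1})\ge2\alpha$, and put $C=K_{0^{n+1}}$. Below, $u,v,w$ denote words of length $n$. By Lemma~\ref{lem:folding},
\begin{equation}\label{eq:basic}
\E\,a(u)=\alpha,\qquad a(u)\le a(0^n)<2\alpha,\qquad K_u\subseteq D^{-1}C.
\end{equation}
As $\Lambda-2(r-3)=4$, the last expression in Lemma~\ref{lem:cover} is at most $4\alpha+o(1)$. In particular,
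\begin{equation}\label{eq:cover}
a(u)+a(v)+a(0w)\le4\alpha+o(1)
\end{equation}
whenever $u,v,w$ form a cover and the three terms are positive.

\medskip
\noindent\emph{Step 1: complementary words.}
The mean of $a(u)+a(\bar u)$ is $2\alpha$. For a word attaining at least the mean, both terms are positive by~\eqref{eq:basic}. Applying~\eqref{eq:cover} to $u,\bar u,0^n$ gives
\[
\mu(C)=2\alpha+o(1).
\]
Moreover, every word satisfies $a(u)+a(\bar u)\le2\alpha+o(1)$. This follows from~\eqref{eq:cover} if both terms are positive, and from~\eqref{eq:basic} otherwise. By Markov's inequality, there is $\theta=o(1)$ such that
\[
|a(u)+a(\bar u)-2\alpha|\le\theta
\]
with probability $1-o(1)$. Call the words satisfying this inequality \emph{good}. If $u$ is good, then so is $\bar u$.

\medskip
\noindent\emph{Step 2: three possible values.}
Fix $\eta>0$, and let $u$ be good with $a(u),a(\bar u)\ge\eta$. Lemma~\ref{lem:cover}, applied to $u,\bar u,0^n$, gives $1-a(u)-\mu(C)\ge\eta$ and
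\[
\mu\bigl(\lambda_1\cdot K_u+(\lambda_3/2)\cdot C\bigr)
\le4\alpha-a(\bar u)+o(1)=a(u)+\mu(C)+o(1).
\]
By Theorem~\ref{thm:tao}, there are $q\ge1$ and arcs $I,J$ with
\begin{equation}\label{eq:arcs}
\mu(K_u\triangle q^{-1}I)=o(1),\qquad\mu(C\triangle q^{-1}J)=o(1).
\end{equation}
The inclusion $K_u\subseteq D^{-1}C$ now implies $\mu(I\setminus D^{-1}J)=o(1)$. The set $D^{-1}J$ consists of two arcs of length $\alpha+o(1)$, separated by gaps of length at least $1/4-o(1)$. The arc $I$ cannot contain a gap, so it meets only one of these two arcs. Hence $a(u)\le\alpha+o(1)$. The same applies to $\bar u$, and so $a(u)=\alpha+o(1)$. We may therefore take $I$ in~\eqref{eq:arcs} to be a component of $D^{-1}J$.

Since $\eta$ was arbitrary, $a(u)$ is within $o(1)$ of $\{0,\alpha,2\alpha\}$ for every good word $u$. Complementation exchanges the first and last cases. After passing to a subsequence, the probabilities of the three cases converge to $\beta$, $1-2\beta$ and $\beta$, where $0\le\beta\le1/2$.

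\medskip
\noindent\emph{Step 3: if $\beta>0$, then $a$ is almost invariant under the shift.}
Assume that $\beta>0$. Then $n\ge1$ and $a(0^n)=2\alpha-o(1)$. Applying~\eqref{eq:cover} to the cover $0^n,\bar w,w$ gives
\[
a(\bar w)+a(0w)\le2\alpha+o(1).
\]
This also holds if one of the terms vanishes, as each is at most $\mu(C)$. Thus $a(0w)\le a(w)+o(1)$ for every good $w$. On the other hand,
\[
\E\,a(0w)=\mu(K_0)\ge\alpha=\E\,a(w).
\]
It follows that $\E|a(0w)-a(w)|=o(1)$ and $\mu(K_0)=\alpha+o(1)$. Also $a(1w)\le a(0w)$, and the difference has mean $\mu(K_0)-\mu(K_1)=2\mu(K_0)-2\alpha=o(1)$. Consequently, a random word $z=z_0z_1\dots z_n$ of length $n+1$ satisfies
\[
\E|a(z)-a(z_1\dots z_n)|=o(1).
\]
In particular, $\E\,a(z)^2=\E\,a(w)^2+o(1)$. By Lemma~\ref{lem:folding}(b), $a(z_0\dots z_{n-1})$ is the conditional expectation of $a(z)$ given the first $n$ letters. Hence
\[
\E\bigl(a(z)-a(z_0\dots z_{n-1})\bigr)^2=\E\,a(z)^2-\E\,a(w)^2=o(1).
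\]
Combining the last two displays, we obtain
\begin{equation}\label{eq:shift}
\E|a(z_0\dots z_{n-1})-a(z_1\dots z_n)|=o(1).
\end{equation}

\medskip
\noindent\emph{Step 4: $\beta=0$.}
Continue to assume that $\beta>0$, and let
\[
\Bcal=\{u:a(u)\ge1.9\alpha\},\qquad H=\Bcal\oplus\Bcal,
\]
where $\oplus$ denotes coordinatewise addition modulo $2$. The family $\Bcal$ is downward closed and has probability $\beta+o(1)$. It contains $0^n$, so $\Bcal\subseteq H$.

If $s=u\oplus v$ with $u,v\in\Bcal$, then $u,v,\bar s$ form a cover. Hence~\eqref{eq:cover} gives $a(0\bar s)\le0.2\alpha+o(1)$. By Steps~2 and~3, the event $a(0\bar s)\le\alpha/2$ has probability $\beta+o(1)$. Therefore
\[
|H|=(1+o(1))|\Bcal|.
\]

A classical argument of Freiman now shows that $H$ is a subgroup. Indeed, for $s=u\oplus v$ as above, the sets $\Bcal\oplus u$ and $\Bcal\oplus v$ lie in $H$. Since $|H|<\frac32|\Bcal|$, this gives $|\Bcal\cap(\Bcal\oplus s)|>|\Bcal|/2$. Thus $\Bcal\oplus s$ and $\Bcal\oplus s'$ intersect for all $s,s'\in H$, which means that $s\oplus s'\in H$.

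The subgroup $H$ is generated by a downward closed family, and hence by the unit vectors in that family. So
\[
H=\{u:u_i=0\text{ for all }i\in F\}
\]
for some $F\subseteq\{1,\dots,n\}$. The set $F$ is nonempty because $\beta\le1/2$. Let $j=\max F$, and consider the event
\[
z_0\dots z_{n-1}\in H,\qquad z_j=1.
\]
The first condition does not involve $z_j$, so this event has probability $\beta/2+o(1)$. On this event, $z_1\dots z_n\notin H$. Outside a part of it of probability $o(1)$, the word $z_0\dots z_{n-1}$ belongs to $\Bcal$ and the word $z_1\dots z_n$ is good. For such $z$, Step~2 gives
\[
a(z_0\dots z_{n-1})\ge1.9\alpha,\qquad a(z_1\dots z_n)\le\alpha+o(1).
\]
This contradicts~\eqref{eq:shift}, and so $\beta=0$.

\medskip
\noindent\emph{Step 5: a single arc.}
Call a good word \emph{typical} if $a(u),a(\bar u)\ge\alpha/2$. By Step~4, a word is typical with probability $1-o(1)$. Fix $q$ and $J$ satisfying~\eqref{eq:arcs} for one typical word, and let $q',J'$ correspond to another. The sets $q^{-1}J$ and $(q')^{-1}J'$ differ in measure $o(1)$, since both approximate $C$.

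The indicator of $q^{-1}J$ has a Fourier coefficient of modulus $\sin(\pi\mu(J))/\pi$ at $q$, and this is bounded away from zero. The Fourier coefficients of the indicator of $(q')^{-1}J'$ vanish outside $q'\Z$. Hence $q'$ divides $q$. By symmetry $q'=q$, and then $\mu(J\triangle J')=o(1)$.

Let $I_1,I_2$ be the components of $D^{-1}J$, and put $Y_i=q^{-1}I_i$. We have shown that, for every typical $u$, the set $K_u$ differs in measure $o(1)$ from one of the disjoint sets $Y_1,Y_2$. Thus every typical word lies in exactly one of the downward closed families
\[
\Ucal_i=\{u:\mu(K_u\cap Y_i)\ge0.9\alpha\},\qquad i=1,2.
\]
The Harris--Kleitman inequality gives $\Pr(\Ucal_1)\Pr(\Ucal_2)=o(1)$. After relabeling, we may assume that $\Pr(\Ucal_1)=1-o(1)$. By Lemma~\ref{lem:folding}(b),
\[
\mu(K\cap D^{-n}Y_1)=\E\,\mu(K_u\cap Y_1)=\alpha-o(1).
\]
The set $D^{-n}Y_1=(2^nq)^{-1}I_1$ has measure $\alpha+o(1)$, so it is the required approximation to $K$.
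\end{proof}

\section{Near-extremal sets modulo a prime}\label{sec:transfer}

Invertible affine maps of $\Z_p$ preserve $|A|$, $|S(A)|$ and arithmetic progressions, so we apply them freely. Intervals in $\Z_p$ are understood as images of intervals of integers. Throughout this section, $p\to\infty$ and the sets $A\subseteq\Z_p$ satisfy
\begin{equation}\label{eq:dense}
\frac{|A|}{p}\to\alpha_0\in\Bigl(0,\frac1\Lambda\Bigr],\qquad
S(A)\ne\Z_p,\qquad|S(A)|\le\Lambda|A|+o(p).
\end{equation}

We use Green's removal lemma~\cite[Theorem~1.5]{Green}. It states that if $\ell\ge3$ is fixed and $x_1+\dots+x_\ell=0$ has $o(p^{\ell-1})$ solutions with $x_i\in X_i\subseteq\Z_p$, then all solutions can be destroyed by deleting $o(p)$ elements from each $X_i$. The construction of $K$ in the next proof follows~\cite{Ju}, with one change: we preserve almost the entire complement of $S(A)$, as well as one specified point of it.

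\begin{lemma}\label{lem:approximate}
Along a subsequence, $A$ differs from an arithmetic progression in $o(p)$ elements.
\end{lemma}

\begin{proof}
Write $e(x)=e^{2\pi ix}$ and $\widehat A(\xi)=p^{-1}\sum_{a\in A}e(-\xi a/p)$. Let $p^{r-1}R(t)$ be the number of solutions of $\sum\lambda_ia_i=t$ in $A^r$. Then
\[
R(t)=\sum_{\xi\in\Z_p}e(\xi t/p)\prod_{i=1}^r\widehat A(\lambda_i\xi).
\]
Fix $\eta>0$. By Parseval's identity, at most $\eta^{-2}$ frequencies satisfy $|\widehat A(2\xi)|>\eta$. For large $p$, the pigeonhole principle gives a nonzero $d\in\Z_p$ with $|e(\xi d/p)-1|\le\eta$ at all these frequencies. Hence, for every $t$,
\[
|R(t+d)-R(t)|\le\sum_\xi|\widehat A(\xi)|^2\,|\widehat A(2\xi)|\,|e(\xi d/p)-1|\le2\eta.
\]
Let $\eta$ tend to zero sufficiently slowly, and dilate $A$ so that $d=1$. Put $Z=\Z_p\setminus S(A)$ and fix $z_0\in Z$. Since $R$ vanishes on $Z$, we have $R(z+j)=o(1)$ uniformly for $z\in Z$ and integers $|j|\le\Lambda/2$.

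For each such $j$, apply the removal lemma to the $r+1$ sets
\[
\lambda_1\cdot A,\quad\dots,\quad\lambda_r\cdot A,\quad-(Z+j),
\]
and also to the $r$ sets
\[
\lambda_1\cdot A,\quad\dots,\quad\lambda_{r-1}\cdot A,\quad\lambda_r\cdot A-z_0-j.
\]
Delete from $A$ every element involved in a deletion, and do the same for $Z$, except that $z_0$ is retained. We obtain $B\subseteq A$ and a nonempty $Z'\subseteq Z$ such that $|A\setminus B|+|Z\setminus Z'|=o(p)$ and
\[
S(B)\cap(Z'+j)=\emptyset\qquad(|j|\le\Lambda/2).
\]

Let $K\subseteq\T$ be the union of the closed arcs of length $1/p$ centered at $b/p$, for $b\in B$. Then $\mu(K)\to\alpha_0$. Every point of $S(K)$ is within $\Lambda/(2p)$ of a point $s/p$ with $s\in S(B)$. As $\Lambda/2$ is an integer, $S(K)$ avoids the arcs of length $1/p$ centered at $z/p$, for $z\in Z'$. Thus $S(K)\ne\T$, and
\[
\mu(S(K))\le1-|Z'|/p\le\Lambda\mu(K)+o(1).
\]

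Along a subsequence, Proposition~\ref{prop:circle} gives integers $q\ge1$ with
\[
\frac{\sin(\pi\alpha_0)}{\pi}+o(1)
=\left|\int_Ke(-qx)\,dx\right|
=\left|\frac{\sin(\pi q/p)}{\pi q/p}\right|\,|\widehat B(q)|.
\]
It follows that $p\nmid q$ and $|\widehat A(q)|\ge\sin(\pi\alpha_0)/\pi-o(1)$. After dilating by $q$ and translating, we may assume that
\[
\sum_{a\in A}\cos\frac{2\pi a}{p}\ge\frac{\sin(\pi\alpha_0)}{\pi}\,p-o(p).
\]
Let $P$ be the interval $[-\alpha_0p/2,\alpha_0p/2]$ in $\Z_p$, and put $g(x)=\cos(2\pi x/p)-\cos(\pi\alpha_0)$. The function $g$ is nonnegative on $P$ and negative elsewhere. Therefore
\[
\sum_{x\in A\triangle P}|g(x)|=\sum_{x\in P}g(x)-\sum_{x\in A}g(x)\le o(p).
\]
For each fixed $\varepsilon>0$, the function $|g|$ is bounded away from zero at distance at least $\varepsilon p$ from the ends of $P$. Hence $|A\triangle P|=o(p)$.
\end{proof}

We next exclude elements far from the progression.

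\begin{proposition}\label{prop:contained}
Along a subsequence, $A$ is contained in an arithmetic progression with $|A|+o(p)$ terms.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:approximate}, we may assume that $|A\triangle[0,L]|=o(p)$ and $0,L\in A$, where $L=\alpha_0p+o(p)$. Put $A_i=A$ if $\lambda_i>0$, and $A_i=L-A$ otherwise. Then $S(A)$ is a translate of
\begin{equation}\label{eq:normalized}
S^*=A_1+A_2+2\cdot A_3+\dots+2\cdot A_r.
\end{equation}

Fix a small $\varepsilon>0$. Every integer in $[\varepsilon p,3L-\varepsilon p]$ has at least $\varepsilon p/2-1$ representations as $x+2y$ with $x,y\in[0,L]$. Only $o(p)$ of these have $x\notin A_2$ or $y\notin A_3$. Thus $A_2+2\cdot A_3$ contains this interval. Since $0,2L\in2\cdot A_i$ for each $i$, it follows that
\[
A_2+2\cdot A_3+\dots+2\cdot A_r\supseteq Q:=[\varepsilon p,(\Lambda-1)L-\varepsilon p].
\]
Using $0,L\in A_1$, we find that $S^*\supseteq[\varepsilon p,\Lambda L-\varepsilon p]$.

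Suppose that, for some fixed $\gamma>0$ and infinitely many $p$, the set $A_1$ has an element $x$ with $L+\gamma p\le x\le p-\gamma p$. Then $S^*$ also contains $x+Q$. Viewed on the real line, this interval starts at or before $p-(\gamma-\varepsilon)p$ and ends at or after $\Lambda L+(\gamma-\varepsilon)p$.

If $\Lambda\alpha_0=1$ and $\varepsilon<\gamma/3$, the two intervals in $S^*$ cover $\Z_p$, contrary to~\eqref{eq:dense}. If $\Lambda\alpha_0<1$, then $x+Q$ contains at least $(\kappa-2\varepsilon-o(1))p$ integers of $[\Lambda L,p]$, where
\[
\kappa=\min\{\gamma,\ 1-\Lambda\alpha_0,\ (\Lambda-1)\alpha_0\}>0.
\]
This gives $|S^*|\ge(\Lambda\alpha_0+\kappa-4\varepsilon-o(1))p$, which again contradicts~\eqref{eq:dense} when $\varepsilon<\kappa/4$. Hence $A_1\subseteq[-o(p),L+o(p)]$, and the same holds for $A$.
\end{proof}

\section{Sums of dilates}\label{sec:dilates}

In this section we prove Theorem~\ref{thm:dilates}. We begin with an exact estimate for sets that almost fill an interval. It allows the sumset to wrap around $\Z_p$.

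\begin{lemma}\label{lem:holes}
Let $A\subseteq\{0,\dots,L\}\subseteq\Z$ contain $0$ and $L$. Put $h=L+1-|A|$, and assume that $L>4h$. Then the image of $S(A)$ in $\Z_p$ is either all of $\Z_p$ or has size at least
\[
\Lambda L+1-2h=\Lambda(|A|-1)+1+(\Lambda-2)h.
\]
\end{lemma}

\begin{proof}
Define $A_i$ and $S^*$ as in~\eqref{eq:normalized}, now in $\Z$. Call the elements of $\{0,\dots,L\}\setminus A_i$ the \emph{holes} of $A_i$. The sets $A_1$ and $A_2$ have $2h$ holes in total.

Let $0\le s\le L$. If $s\notin A_1+A_2$, then each of the $s+1$ pairs $(j,s-j)$ with $0\le j\le s$ involves a hole. Hence $A_1$ and $A_2$ have at least $s+1$ holes in total in $[0,s]$. Similarly, if $2L-s\notin A_1+A_2$, they have at least $s+1$ holes in total in $[L-s,L]$. In particular,
\begin{equation}\label{eq:middle}
A_1+A_2\supseteq[2h,2L-2h].
\end{equation}
This interval has at least $2h+2$ elements, while consecutive elements of $2\cdot A_i$ differ by at most $2h+2$. Adding the remaining summands one at a time gives $S^*\supseteq[2h,\Lambda L-2h]$.

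Suppose that $S^*$ misses some residues modulo $p$. Represent them by integers in $[2h,2h+p)$, and let $t_1$ and $t_2$ be the smallest and largest representatives. Put
\[
u=\Lambda L-t_1,\qquad v=t_2-p.
\]
Both numbers are less than $2h$. If $v\ge0$, then $v\notin A_1+A_2$, because $0\in A_i$ for all $i$. This accounts for at least $v+1$ holes in $[0,v]$. If $u\ge0$, then $2L-u\notin A_1+A_2$, because $L\in A_i$ for all $i$. This accounts for at least $u+1$ holes in $[L-u,L]$. The two intervals are disjoint, so
\[
(u+1)+(v+1)\le2h.
\]
The inequality also holds when $u$ or $v$ is negative, since the corresponding term is then at most zero. The number of missing residues is therefore at most
\[
t_2-t_1+1=p-\Lambda L+u+v+1\le p-(\Lambda L+1-2h).\qedhere
\]
\end{proof}

For sets of small density, we need two known results. The rectification theorem of Green and Ruzsa~\cite{GreenRuzsa} implies that if $A\subseteq\Z_p$ satisfies $|A|=o(p)$ and $\min\{|A+A|,|A-A|\}=O(|A|)$, then $A$ lies in an arithmetic progression with $o(p)$ terms. Freiman's $3k-4$ theorem, as extended to distinct summands by Lev and Smeliansky~\cite{LevSmeliansky}, gives
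\begin{equation}\label{eq:freiman}
|A\pm A|\ge\min\{L+|A|,\ 3|A|-3\}
\end{equation}
for every set of integers $A\subseteq[0,L]$ with $0,L\in A$ and $\gcd(A)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:dilates}]
We prove~(b), allowing $m$ to be negative. Its conclusion forces $m\ge0$, so~(a) follows.

If~(b) fails for all $c$ and $p_0$, there is a sequence of counterexamples with $p\to\infty$ and $m\le o(k)$, where $k=|A|$. Necessarily $k\ge2$. If $\Lambda(k-1)+1\ge p$, replace $A$ by a subset of the least size satisfying this inequality. The subset has $S(A)\ne\Z_p$ and $m<0$, so it is still a counterexample. Thus we may assume that $k\le p/\Lambda+2$ and that $k/p\to\alpha_0\in[0,1/\Lambda]$.

We claim that, along a subsequence and after affine maps, $A$ is represented by a subset of $\{0,\dots,L\}$ containing $0$ and $L$, with
\[
h=L+1-k=o(k).
\]
For $\alpha_0>0$, this is Proposition~\ref{prop:contained}.

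Suppose that $\alpha_0=0$. Since $|\lambda_1\cdot A+\lambda_2\cdot A|\le|S(A)|=O(k)$, the rectification theorem lets us assume that $A\subseteq\{0,\dots,L\}$, with $0,L\in A$, $\gcd(A)=1$ and $\Lambda L<p$. The size of $S(A)$ is then the same in $\Z$ as in $\Z_p$. With the notation of~\eqref{eq:normalized},
\[
S^*\supseteq A_1+A_2+\{0,2L,\dots,2(r-2)L\}.
\]
As $A_1+A_2\subseteq[0,2L]$, this gives $|S(A)|\ge(r-1)(|A_1+A_2|-1)+1$. Hence
\[
|A_1+A_2|\le2k-1+\frac{m}{r-1}.
\]
By~\eqref{eq:freiman}, we have $\min\{h,k-2\}\le m/(r-1)\le o(k)$. If $k\ge3$, then $k-2\ge k/3$, and so $h=o(k)$. If $k=2$, then $\gcd(A)=1$ gives $h=0$. This proves the claim.

Since $k\ge2$ and $h=o(k)$, we eventually have $L=k-1+h>4h$. Lemma~\ref{lem:holes} gives $m\ge(\Lambda-2)h$. Thus $A$ lies in a progression with $k+h\le k+m/(\Lambda-2)$ terms, a contradiction.
\end{proof}

\section{Kravitz sets}\label{sec:kravitz}

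\begin{proof}[Proof of Theorem~\ref{thm:kravitz}]
Take the coefficients $(1,1,-2)$, so that $\Lambda=4$, and put $k=\lfloor(p+1)/4\rfloor$. By Theorem~\ref{thm:dilates}(a), every Kravitz set satisfies $4|A|-3\le p-1$. As $p$ is odd, this means that $|A|\le k$. For $A=\{0,\dots,k-1\}$, the set $S(A)$ has $4k-3<p$ elements. Hence $M(p)=k$.

Now let $A$ be a Kravitz set of size $k$. In the notation of Theorem~\ref{thm:dilates}(b), we have $m\le p+2-4k$. If $p=4k-1$, then $m\le1$, so $A$ is an arithmetic progression.

If $p=4k+1$, then $m\le3$. After an affine map, $A=\{0,\dots,k\}\setminus\{j\}$ for some $j$. The cases $j=0$ and $j=k$ give progressions. If $2\le j\le k-2$, then $0,1,k-1,k\in A$, and~\eqref{eq:middle} with $h=1$ shows that $A+A=[0,2k]$. Therefore
\[
S(A)\supseteq(A+A)\cup(A+A-2k)=[-2k,2k]=\Z_p,
\]
which is impossible. The cases $j=1$ and $j=k-1$ are reflections of one another. For $j=1$, the integer sumset lies in $[-2k,2k]$ and omits $-2k+1$, because $a+b+2(k-c)=1$ has no solution in $A$. Thus $\{0,2,3,\dots,k\}$ is a Kravitz set.
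\end{proof}

Theorem~\ref{thm:dilates}(b) also describes the sets of nearly maximal size. There is an absolute constant $c'>0$ such that, for large $p$, every Kravitz set with $|A|\ge(1/4-c')p$ lies in an arithmetic progression with at most $(p+2)/2-|A|$ terms.

\section{Open Problems}

The first remaining question is whether Theorem~\ref{thm:dilates}(a) holds for every odd prime. This would complete the proof of the conjecture in~\cite{LMPV}. Because our argument uses the removal lemma, making its constants explicit would not bring the remaining primes within reach of computation.

It would also be interesting to find the least $\alpha$ such that, for each $\varepsilon>0$ and all large $p$, every Kravitz set with more than $(\alpha+\varepsilon)p$ elements lies in a progression with at most $(p+2)/2-|A|$ terms. We have shown that $\alpha<1/4$.

Finally, for which coprime coefficients does the inequality of Theorem~\ref{thm:dilates}(a) hold at all densities? It holds for the coefficients in~\eqref{eq:coefficients} and fails for $(1,2)$ by~\cite{Fiz}. We do not know the answer for $(1,2,2)$ or $(1,1,-3)$. A positive answer in the latter case would show that the largest subset of $\Z_p$ with no solution of $x+y=3z$ has density $1/5+o(1)$; see~\cite{CGG} for this problem.

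\end{document}
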